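# A short proof that del Pezzo surfaces of degree two over finite fields are unirational

Claude

*Autonomous unpublished manuscript*

**Abstract.** By work of Salgado, Testa, and Várilly-Alvarado, completed by Festi and van Luijk, all del Pezzo surfaces of degree two over finite fields are unirational. We give a short elementary proof of the whole theorem. It involves no Weyl groups, no search for curves, and no separate treatment of small fields or of individual surfaces.

## 1. Introduction

A surface $X$ over a field $k$ is *unirational* if it is the target of a dominant rational map $\mathbb{P}^2\dashrightarrow X$ over $k$. It is a *del Pezzo surface of degree $d$* if it is smooth, projective, and geometrically integral, with $-K_X$ ample and $K_X^2=d$. This note gives a new proof of the following result [FvL14, Theorem 1.1], published in [FvL16].

**Theorem 1.1.** *Let $X$ be a del Pezzo surface of degree $2$ over a finite field $k$. Then $X$ is unirational over $k$.*

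The known proof has three stages. Yu. Manin constructed a rational curve, and then a unirational parametrisation, from a sufficiently general rational point [Man86, Theorem 29.4]. C. Salgado, D. Testa, and A. Várilly-Alvarado extended his construction to every point that lies neither on the ramification curve of the anticanonical map nor on four exceptional curves. Using point counts, the Galois action through the Weyl group $W(E_7)$, and a separate analysis of small fields, they deduced the theorem for all but three surfaces [STVA14, Theorem 1]. Finally, D. Festi and R. van Luijk found a rational curve on each of those three by searching through singular plane cubics and quartics.

Recently, R. Gao [Gao26] treated points on four exceptional curves, and C. Shramov [Shr26] treated most ramification points. Both work outside characteristic $2$, and both quote Theorem 1.1 when the field is finite.

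Our proof handles the two kinds of bad points by a single construction. Suppose that $q=\#k$ is odd, and let $\varepsilon\in k$ be a nonsquare. If neither Manin's construction nor the preimage of a line gives a rational curve, then $X$ turns out to have an equation
$$w^2=\varepsilon(b^2-ac)$$
with ternary quadratic forms $a,b,c$. This equation comes with a family of $q+1$ plane conics. One of them is irreducible over $k$, because
$$(q+1)(2q+1)>2(q^2+q+1).$$
From that conic we obtain a rational curve on $X$ by solving one linear equation. The inequality holds for every $q>1$, which is why small fields need no special attention. Characteristic $2$ has a short direct argument.

Section 2 lists the standard facts that we use. None of them is a unirationality result. In Section 3 we reprove the known fact that one rational curve suffices. Section 4 contains the new construction, and Section 5 proves Theorem 1.1.

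## 2. Del Pezzo surfaces of degree two

Throughout, $k$ is a finite field with $q$ elements and $X$ is a del Pezzo surface of degree $2$ over $k$. We say that $X$ *contains a rational curve* if there is a nonconstant morphism $\mathbb{P}^1\to X$ over $k$, or equivalently, if $X(k(t))\neq X(k)$. A symbol $f_i$, $g_i$, $b_i$, or $c_i$ always denotes a form of degree $i$ in $x$ and $y$.

We use the following standard facts.

**(F1)** The surface $X$ is given in $\mathbb{P}(1,1,1,2)$ by an equation
$$w^2+fw=g,$$
where $f,g\in k[x,y,z]$ are forms of degrees $2$ and $4$ [Kol96, Theorem III.3.5]. The projection $\pi\colon X\to\mathbb{P}^2$ is a separable double cover, with involution $\iota\colon w\mapsto -w-f$ and branch locus $B\colon f^2+4g=0$. If $q$ is odd, then $B$ is a smooth quartic and we may take $f=0$.

**(F2)** Let $L$ be a line over an algebraically closed extension of $k$. Then $\pi^{-1}(L)$ is either an integral curve of arithmetic genus $1$, or the union of two distinct exceptional curves that are exchanged by $\iota$. In the second case $L$ is called a *bitangent*. There are $28$ bitangents, all defined over $\overline{k}$. See [STVA14, Lemma 4] and [Man86, Chapter IV].

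**(F3)** The set $X(k)$ is not empty [Man86, Corollary 27.1.1]. Smooth projective geometrically integral curves of genus $0$ or $1$ over $k$ also have rational points.

We call a point of $X$ *ramified* if it is fixed by $\iota$. The next lemma is part of [STVA14, Lemma 8].

**Lemma 2.1.** *Let $K$ be an extension of $k$, and let $P\in X(K)$ be ramified. There is exactly one line $T_P$ through $\pi(P)$ whose preimage is singular at $P$, and it is defined over $K$. No other line through $\pi(P)$ is a bitangent.*

*Proof.* Choose coordinates over $K$ with $P=(0:0:1:0)$. Then $f$ and $g$ vanish at $(0:0:1)$. In the chart $z=1$, the linear part of the equation of $X$ is therefore a form in $x$ and $y$ alone. It is nonzero because $X$ is smooth, and $T_P$ is the line it defines. If $L$ is a bitangent through $\pi(P)$, then $P=\iota(P)$ lies on both components of $\pi^{-1}(L)$, so $L=T_P$. $\square$

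**Lemma 2.2.** *Let $L$ be a line over $k$ that is not a bitangent. Then $\pi^{-1}(L)$ has a $k$-point. If $\pi^{-1}(L)$ is singular, then $X$ contains a rational curve.*

*Proof.* In the smooth case, apply (F3). Otherwise, by (F2), the curve has a unique singular point, which is then rational. Its normalisation has genus $0$, so it is isomorphic to $\mathbb{P}^1$ by (F3). $\square$

## 3. Manin's construction

Manin's curve becomes visible in suitable coordinates. In the following lemma, the surface $w=0$ is the one computed in [FvL14, Remark 4.10].

**Lemma 3.1.** *Let $K$ be an extension of $k$, and let $P\in X(K)$ be unramified. There are coordinates over $K$ in which $P=(0:0:1:0)$ and $X$ is given by*
$$w^2+fw=g_3z+g_4,\qquad f=z^2+f_1z+f_2. \tag{1}$$
*If $g_3\neq0$, then $w=0$, $z=-g_4/g_3$ defines a nonconstant morphism $\mathbb{P}^1\to X$ over $K$.*

*Proof.* Move $P$ to $(0:0:1:0)$, so that $g=g_1z^3+g_2z^2+g_3z+g_4$. As $P$ is unramified, we can scale $w$ to get $f(0,0,1)=1$. The substitution $w\mapsto w+h$ replaces $(f,g)$ by $(f+2h,\ g-fh-h^2)$. Taking $h=g_1z$ removes the term in $z^3$ from $g$. Then taking for $h$ the new coefficient of $z^2$ removes that term as well. The last statement is clear from (1). $\square$

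The next proposition is the finite field case of [STVA14, Theorem 17]. As in that paper, we follow Manin and work at the generic point $P$ of the given curve, using the line $T_P$ if $P$ is ramified.

**Proposition 3.2.** *If $X$ contains a rational curve, then $X$ is unirational.*

*Proof.* Let $p$ be the characteristic, and let $K=\bigcup_n k(t^{1/p^n})$ be the perfect closure of $k(t)$. Call a point or curve over $\overline K$ *constant* if, in the original coordinates, it is defined over $\overline k$. By hypothesis there is a nonconstant point $P\in X(K)$. Since $\pi$ is finite, $Q=\pi(P)$ is nonconstant too. Note that the singular points of a reduced constant curve are constant.

It suffices to find a morphism $\mathbb{P}^1\to X$ over $K$ whose image in $\mathbb{P}^2$ is a nonconstant curve $C$. Indeed, such a morphism is defined over one of the rational function fields $k(t^{1/p^n})$, so it yields a rational map $\mathbb{P}^1\times\mathbb{P}^1\dashrightarrow X$ over $k$. If this map were not dominant, then $C$ would be a component of a curve defined over $k$, and hence constant.

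Suppose that $P$ is unramified. Take the equation (1) over $K$ and put $e=\gcd(g_3,g_4)$. If $l^2$ divided both $g_3$ and $g_4$ for a linear form $l$ over $\overline K$, then $X$ would be singular where $w=f=l=0$. So $e$ is nonzero and has distinct linear factors. Each of them defines a bitangent through $Q$, because (1) becomes $w(w+f)=0$ above that line. Bitangents are constant, so at most one passes through $Q$. Hence $\deg e\leq1$, and in particular $g_3\neq0$. The morphism of Lemma 3.1 has as its image in $\mathbb{P}^2$ the integral curve
$$C\colon\ (g_3/e)\,z+g_4/e=0.$$
This curve has multiplicity $3-\deg e\geq2$ at $Q$, so it is nonconstant.

Suppose that $P$ is ramified. Then $p=2$, as a smooth quartic receives no nonconstant map from $\mathbb{P}^1$. The reduced curve $\pi^{-1}(T_P)$ is singular at $P$, so the line $T_P$ is nonconstant, and thus not a bitangent. Since $K$ is perfect, the normalisation of $\pi^{-1}(T_P)$ is a smooth conic. This conic has a $K$-point: the polar form of its equation is alternating on $K^3$, so it vanishes on a plane, and on that plane the equation is the square of a linear form. We may therefore take $C=T_P$. $\square$

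## 4. Finding curves from contact conics

In this section $q$ is odd and $\varepsilon\in k$ is a nonsquare. We assume that $X$ is given by $w^2=g$ with
$$g=\varepsilon(b^2-ac) \tag{2}$$
for quadratic forms $a,b,c\in k[x,y,z]$. Equation (2) is preserved when $(a,b,c)$ is replaced by any of the triples
$$(a+2\lambda b+\lambda^2c,\ b+\lambda c,\ c),\qquad (c,b,a),\qquad (\mu a,\ b,\ \mu^{-1}c), \tag{3}$$
with $\lambda\in k$ and $\mu\in k^*$. The conics $a+2\lambda b+\lambda^2c=0$ belong to one of the classical families of contact conics of $B$ (see [Dol12, Chapter 6]).

**Lemma 4.1.** *At least one of the $q+1$ forms $c$ and $a+2\lambda b+\lambda^2c$, with $\lambda\in k$, is irreducible over $k$.*

*Proof.* By (3), each of these forms is the first entry of a triple $(a',b',c')$ satisfying (2). If $a'$ were a scalar multiple of $l^2$ for a linear form $l$, then $B$ would be singular where $l=b'=0$. So if the lemma fails, then each of the $q+1$ forms defines two distinct lines over $k$, and has $2q+1$ zeros in $\mathbb{P}^2(k)$.

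The forms $a,b,c$ have no common zero, again because $B$ is smooth. A nonzero binary quadratic form has at most two zeros in $\mathbb{P}^1(k)$, so each point of $\mathbb{P}^2(k)$ is a zero of at most two of our $q+1$ forms. This gives $(q+1)(2q+1)\leq2(q^2+q+1)$, that is, $q\leq1$, a contradiction. $\square$

**Proposition 4.2.** *Let $P=(0:0:1:w_0)\in X(k)$ and $Q=\pi(P)$. Suppose that one of the following conditions holds.*

1. *The forms $b$ and $c$ vanish at $Q$, and $c$ is reducible over $k$.*
2. *We have $w_0\neq0$, and every $k$-linear combination of $a,b,c$ that vanishes at $Q$ lies in $k[x,y]$.*

*Then $X$ contains a rational curve.*

*Proof.* We first normalise the equation. Use Lemma 4.1 to choose, among the first two types in (3), a triple $(a',b',c')$ with $a'$ irreducible over $k$. We claim that $a'(Q)\neq0$. In case 1 we have $a'\neq c$, so $a'(Q)=a(Q)$, which is nonzero because $a,b,c$ have no common zero. In case 2, the equality $a'(Q)=0$ would give $w_0^2=\varepsilon b'(Q)^2$, which is impossible.

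Rename this triple $(a,b,c)$, and scale it so that $a(Q)=1$. Subtracting a multiple of $a$ from $b$, and adjusting $c$ according to (3), we arrange that $b(Q)=0$. None of these steps changes the span of $a,b,c$. Now $-\varepsilon c(Q)=g(Q)=w_0^2$. After adding a linear form in $x,y$ to $z$, we can therefore write
$$a=z^2-d(x,y),\qquad b=b_1z+b_2,\qquad g=\varepsilon b^2+a\,(w_0^2a+c_1z+c_2). \tag{4}$$

We claim that
$$c_1\neq0\quad\text{or}\quad w_0b_2\neq0. \tag{5}$$
In case 1 we have $w_0=0$, and $c_1$ is the coefficient of $z^3$ in $g$. It is nonzero because $B$ is smooth at $Q$. In case 2 the hypothesis gives $b=b_2$, and $b\neq0$ because $g$ is irreducible.

Next consider the conic $\varepsilon s^2=d(x,y)$. If $d$ is nondegenerate, this conic is smooth, hence isomorphic to $\mathbb{P}^1$. Otherwise, the irreducibility of $a$ forces $d=\varepsilon l^2$ for a nonzero linear form $l$ over $k$, and the conic contains the line $s=l$. In either case there are $\xi,s\in k(t)$ with
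$$\xi\notin k,\qquad s\neq0,\qquad \varepsilon s^2=d(\xi,1).$$

From now on we evaluate all forms at $(x,y)=(\xi,1)$. Nonzero binary forms become nonzero elements of $k(t)$, while $a=z^2-\varepsilon s^2$, $b$, and $g$ become polynomials in $z$ over $k(t)$. Put
$$u=\frac{b_2}{s}\,z+\varepsilon sb_1,\qquad n=\frac{b_2^2}{s^2}-\varepsilon b_1^2.$$
Expanding gives $u^2-\varepsilon b^2=na$, an instance of Brahmagupta's identity. Together with (4), this yields
$$(w_0a+u)^2-g=a\cdot\bigl(2w_0u+n-c_1z-c_2\bigr). \tag{6}$$
The last factor has degree at most $1$ in $z$, and its coefficient of $z$ is $2w_0b_2/s-c_1$. By (5), this coefficient is nonzero, possibly after replacing $s$ by $-s$. So the factor has a root $\zeta\in k(t)$, and
$$\bigl(\xi:1:\zeta:w_0a(\zeta)+u(\zeta)\bigr)$$
is a point of $X(k(t))$. It is not in $X(k)$, since $\xi\notin k$. $\square$

*Remark* 4.3. Geometrically, the conics of Lemma 4.1 are the images of the rational fibres of a conic bundle on the quadratic twist $\varepsilon w^2=g$ of $X$. The line $x=\xi y$ through $Q$ meets the conic $a=0$ where $z=\pm s\sqrt\varepsilon$. These two points lift to a conjugate pair on $X$, with $w=\pm\sqrt\varepsilon\,b$. Above this line, the curve $w=w_0a+u$ passes through the pair and through $P$, and (6) computes its fourth intersection with $X$. A related twisting idea, applied to an elliptic fibration, is used for real del Pezzo surfaces of degree $1$ in [CLOP26, Section 5].

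## 5. Proof of the main theorem

### 5.1. Odd characteristic

**Proposition 5.1.** *If $q$ is odd, then $X$ contains a rational curve.*

*Proof.* Suppose that it does not, and fix a nonsquare $\varepsilon\in k$. We obtain a contradiction by showing that Proposition 4.2 applies.

*Assume first that some $P\in X(k)$ is unramified.* Take the equation (1). By Lemma 3.1 we have $g_3=0$. Moreover, $g_4$ is not divisible by a linear form $l$ over $k$, since $l=w=0$ would be a rational curve on $X$. Thus all irreducible factors of $g_4$ have even degree. As $k$ is finite, each of them is, up to a scalar, the product of two conjugate forms over $k(\sqrt\varepsilon)$. Every scalar is a norm from $k(\sqrt\varepsilon)$ as well. Hence
$$-4g_4=m^2-\varepsilon b^2$$
for quadratic forms $m,b\in k[x,y]$, and (1) becomes
$$(2w+f)^2=\varepsilon b^2+(f-m)(f+m).$$
With $2w+f$ as the new coordinate $w$, this has the form (2) for $a=f-m$ and $c=-(f+m)/\varepsilon$. Since $f(0,0,1)=1$ and $m,b\in k[x,y]$, condition 2 of Proposition 4.2 holds.

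*Assume now that all points of $X(k)$ are ramified.* By Lemmas 2.1 and 2.2, the line $T_P$ is a bitangent over $k$ for every $P\in X(k)$. On any bitangent over $k$, the form $g$ in the equation $w^2=g$ restricts to a nonzero scalar times the square of a quadratic form over $k$. This scalar is a nonsquare, for otherwise the line would lift to a rational curve on $X$.

Using (F3), choose $P\in X(k)$, and set $Q=\pi(P)$ and $L=T_P$. We claim that there is a second bitangent $L'$ over $k$. The line $L$ contains at most two points of $B$, so some line $M\neq L$ over $k$ meets $L$ outside $B$. If $M$ is a bitangent, take $L'=M$. If not, Lemma 2.2 gives a point $P'\in X(k)$ above $M$. Its image lies on $M\cap B$, hence not on $L$, and we take $L'=T_{P'}$.

By Lemma 2.1 we have $Q\notin L'$. Choose coordinates in which $Q=(0:0:1)$, the line $L$ is $y=0$, and the line $L'$ is $z=0$. Then
$$g(x,0,z)=\varepsilon\beta(x,z)^2,\qquad g(x,y,0)=\varepsilon\gamma(x,y)^2$$
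for quadratic forms $\beta,\gamma$ over $k$. Changing the sign of $\gamma$ if necessary, we have $\beta(1,0)=\gamma(1,0)$. Put
$$b=\beta(x,z)+\gamma(x,y)-\beta(1,0)x^2.$$
Then $g-\varepsilon b^2$ is divisible by both $y$ and $z$, so (2) holds with $c=yz$ and some $a$. From $g(Q)=c(Q)=0$ we get $b(Q)=0$, so condition 1 of Proposition 4.2 holds. $\square$

### 5.2. Characteristic two

**Proposition 5.2.** *If $q$ is even, then $X$ contains a rational curve.*

*Proof.* Suppose that the conic $f=0$ is smooth or contains a line over $k$. Then it has a $k(t)$-point that is not a $k$-point. Above this point the equation of $X$ is $w^2=g$, which has a solution in the rational function field $k(\sqrt t)$, and we are done.

Otherwise the conic is a pair of distinct conjugate lines, and we may assume that $f\in k[x,y]$ is irreducible. The only $k$-point of $B$ is then $(0:0:1)$. We show that $X$ has an unramified $k$-point.

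Write $g=\sum_i g_iz^{4-i}$. Smoothness of $X$ above $(0:0:1)$ gives $g_1\neq0$. Let $\theta\in\mathbb{F}_{q^2}\setminus k$ satisfy $f(\theta,1)=0$, and note that $g_1(\theta,1)\neq0$. In the chart $y=1$, the preimage of the line $x=\theta y$ is $w^2=g(\theta,1,z)$. The derivative of the right-hand side is
$$g_1(\theta,1)z^2+g_3(\theta,1).$$
It has a root in the perfect field $\mathbb{F}_{q^2}$, say $\lambda\theta+\mu$ with $\lambda,\mu\in k$. This preimage is therefore singular at the ramified point $R$ above $(\theta:1:\lambda\theta+\mu)$, so $T_R$ is the line $x=\theta y$.

The line $z=\lambda x+\mu y$ also passes through $\pi(R)$, so it is not a bitangent, by Lemma 2.1. By Lemma 2.2 there is a $k$-point of $X$ above it. This point is unramified, because the line misses $(0:0:1)$.

Now pass to the equation (1) at this point. If $g_3\neq0$, then Lemma 3.1 gives a rational curve. If $g_3=0$, choose a nonzero pair $(x_0,y_0)\in k^2$ with $f_1(x_0,y_0)=0$. Then
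$$t\longmapsto\Bigl(x_0:y_0:t+\sqrt{f_2(x_0,y_0)}+t^{-1}\sqrt{g_4(x_0,y_0)}:t^2\Bigr)$$
is a nonconstant map over $k$, and it satisfies (1). $\square$

*Proof of Theorem 1.1.* The surface $X$ contains a rational curve by Propositions 5.1 and 5.2, so it is unirational by Proposition 3.2. $\square$

*Example* 5.3. The first of the three surfaces left open in [STVA14] is
$$X_1\colon\ -w^2=(x^2+y^2)^2+y^3z-yz^3$$
over $\mathbb{F}_3$. It satisfies condition 1 of Proposition 4.2 with $\varepsilon=-1$ and $(a,b,c)=(z^2-y^2,\ x^2+y^2,\ yz)$. The value $\lambda=-1$ gives the irreducible form $(z-y)^2-(y^2-x^2)$. In the original coordinates, the linear equation from (6) reads
$$y(z-y)(x^2-y^2)=x^4.$$
The automorphism $(x,y,z,w)\mapsto(x+y,\ y,\ x-y+z,\ w)$ of $X_1$ carries this quartic to the curve $C_1$ that Festi and van Luijk found by their search [FvL14, Remarks 3.4 and 6.7].
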